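# QUANTUM COHOMOLOGY OF FIBRATIONS IN PROJECTIVE SPACES

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Quantum cohomology is not functorial. A morphism $\pi:X\to B$ induces no map between quantum cohomology rings, since rational curves in $B$ lift to $X$ in uncontrolled ways. Qin and Ruan [12] met this difficulty for projective bundles over $\mathbb P^n$. They found that the quantum ring of the bundle is not the expected module over that of the base, and they traced the corrections to Mori's extremal rays.

For bundles the problem has since been solved. Brown [4] treated split toric bundles. Iritani and Koto [10] proved that the quantum $D$-module of the projectivization of any rank-$r$ vector bundle is a sum of $r$ copies of that of the base, after a change of variables. Iritani [9] proved the analogous formula for blow-ups.

The fibrations produced by Mori theory are seldom bundles. Even when the general fiber is $\mathbb P^{r-1}$, the special fibers may be reducible, nonreduced or of larger dimension. There may also be no rational section, and then no birational modification turns $\pi$ into the projectivization of a vector bundle. Conic bundles are the first example; their quantum cohomology is studied in [6] in connection with rationality. In this paper we show that the quantum cohomology of the base splits off in all these cases.

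The proof has two ingredients. First, the part of quantum cohomology that dominates $B$ depends only on the generic fiber. This is a relative form of the theory of atoms of Katzarkov, Kontsevich, Pantev and Yu [11, 5], and the idea of combining Iritani's theorem with weak factorization is theirs. Second, under a numerical condition, the summands that a blow-up inherits from a projective bundle are Galois conjugate to summands coming from the centers. We apply this to the space of complete collineations.

Let $X$ and $B$ be smooth complex projective varieties, let $K=\mathbb C(B)$, and let $h$ be an ample class on $B$. Expand the big quantum ring and quantum connection of $X$ in a variable $Q$ recording the $h$-degree of curves, around a generic value of the other parameters. Call the result $M(X)$; the precise definition is in section 2. It splits into *blocks* according to the eigenvalues of the Euler class at $Q=0$. A block is *horizontal* if $h^{\dim B}$ acts nontrivially on it at $Q=0$, and *vertical* otherwise. A *copy of* $M(B)$ is the same object for $B$, after a change of variables.

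If the general fiber of $\pi$ is $\mathbb P^{r-1}$, the generic fiber is a Severi–Brauer variety over $K$. Its index divides $r$, and equals $1$ exactly when $\pi$ has a rational section.

**Theorem A.** *Let $\pi:X\to B$ be a morphism of smooth projective varieties with general fiber $\mathbb P^{r-1}$, and let $i$ be the index of the generic fiber. Then*
$$M(X)\cong M_1\oplus\cdots\oplus M_{r/i}\oplus M',$$
*where each $M_j$ is a copy of $M(B)$. If $i=1$, all blocks of $M'$ are vertical.*

Thus the big quantum ring of $B$ is always a direct factor of that of $X$. Nothing is assumed about the special fibers or about $K_X$. The number $r/i$ cannot in general be replaced by $r$ (Example 6.2).

For other fibers we have the following. Write $\mathbb L$ for the class of the affine line.

**Theorem B.** *For any surjective morphism $\pi:X\to B$ of smooth projective varieties, the horizontal blocks of $M(X)$ depend, up to changes of variables, only on the class of the generic fiber in $K_0(\mathrm{Var}_K)/(\mathbb L-1)$. They depend additively on this class.*

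**Proposition C.** (i) *If the generic fiber has a $\mathbb G_m$-action with $k$ isolated $K$-rational fixed points, then $M(X)$ contains $k$ copies of $M(B)$ as summands. One can take $k\ge1$ if the general fiber is a rational homogeneous space and $\pi$ has a rational section.*

(ii) *If the generic fiber is $F_0\times_{\mathbb C}K$ for a complex variety $F_0$, then the horizontal blocks of $M(X)$ are, up to changes of variables, the blocks of $M(B\times F_0)$.*

One expects $M(B)$ to split off whenever the general fiber is rationally connected. We do not prove this. Nor do we determine $M'$, or give formulas for the changes of variables.

Section 2 defines blocks and restates the theorems of [9, 10]. Section 3 proves the conjugacy statement. Theorem B, Theorem A and Proposition C are proved in sections 4, 5 and 6.

## 2. Quantum cohomology over a base

Cohomology has complex coefficients, $\deg$ is half the cohomological degree, and curve classes are taken modulo torsion. Fix $B$ and an integral ample class $h$. A *variety over $B$* is a smooth connected projective variety $X$ with a morphism to $B$, not necessarily surjective. We use the same letter for a class and its pull-backs.

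Choose a homogeneous basis $e_0=1,e_1,\ldots$ of $H^{\rm ev}(X)$, and put $t'=\sum_{e_a\notin H^2}t^ae_a$. The big quantum product is defined by the series
$$\int_X(a*b)\,c=\langle\!\langle a,b,c\rangle\!\rangle=\sum_{\beta,k}\frac{x^\beta}{k!}\langle a,b,c,t',\ldots,t'\rangle_{0,k+3,\beta}.\tag{2.1}$$
The divisor parameters are absorbed in the Novikov monomials $x^\beta$. The coefficient of each $x^\beta$ is a polynomial in $t'$ that does not involve $t^0$.

Put $\deg x^\beta=c_1(X)\cdot\beta$ and $\deg t^a=1-\deg e_a$. Let $R_X$ be the span of the homogeneous series $\sum P_\beta(t')x^\beta$, with $\beta$ effective and $P_\beta$ polynomial. It is a domain containing the series (2.1). It carries derivations $\partial_a$: if $e_a\notin H^2$ then $\partial_a=\partial/\partial t^a$, and otherwise $\partial_ax^\beta=(e_a\cdot\beta)x^\beta$. For an integral nef class $H$, the least value of $H\cdot\beta$ in a series defines a valuation $\operatorname{ord}_H$. We write $f_d$ for the part of $f\in R_X$ with $h\cdot\beta=d$.

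Fix an algebraically closed field $\Omega\supset\mathbb C$ of transcendence degree greater than the continuum. A *generic point* of $X$ is an injective $\mathbb C$-homomorphism $\varphi:R_X\to\Omega$. Any two are conjugate under $\operatorname{Aut}(\Omega/\mathbb C)$.

Fix any $m\geq 0$, and let $\mathcal O=\Omega[[Q,u_1,\ldots,u_m]]$, with maximal ideal $\mathfrak m$. For $s\in H^{\rm ev}(X)\otimes\mathfrak m$, Taylor expansion gives a ring homomorphism
$$\varphi_s:R_X\to\mathcal O,\qquad \varphi_s(f)=\sum_{d,\alpha}Q^d\,\varphi(\partial^\alpha f_d)\,\frac{s^\alpha}{\alpha!}.\tag{2.2}$$
Applying $\varphi_s$ to (2.1) makes $H^*(X)\otimes\mathcal O$ an algebra, with Euler class
$$\mathrm{Eu}=c_1(X)+\sum_{e_a\notin H^2}(1-\deg e_a)\varphi_s(t^a)e_a .$$
The module $H^*(X)\otimes\mathcal O[[z]]$ carries the flat connection
$$\nabla_\xi=\xi+z^{-1}\big(\xi(s)+\xi(\log Q)h\big)*,\qquad \nabla_{z\partial_z}=z\partial_z-z^{-1}\mathrm{Eu}*+\mu ,$$
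where $\xi$ is $Q\partial_Q$ or $\partial_{u_j}$, and $\mu=\deg-\frac12\dim X$.

We write $M(X;\varphi,s)$ for this connection together with the algebra, which acts on its reduction modulo $z$. Isomorphisms and direct sums refer to both structures. The choice $s=\sum u_ae_a$ gives the whole big quantum cohomology. In the introduction, $M(X)$ is $M(X;\varphi,s)$ for arbitrary $(\varphi,s)$, and a copy of $M(B)$ is some $M(B;\varphi',s')$.

The eigenvalues $\lambda\in\Omega$ of $\mathrm{Eu}*$ modulo $\mathfrak m$ do not depend on $s$. The corresponding decomposition of the algebra lifts uniquely to a decomposition
$$M(X;\varphi,s)=\bigoplus_\lambda M(X;\varphi,s)_\lambda .$$
This is the usual splitting lemma for formal connections (see [8]). It holds because $\operatorname{ad}(\mathrm{Eu}*)$ is invertible on off-diagonal endomorphisms. The summands are the *blocks*.

Modulo $(z,\mathfrak m)$, the operator $z\nabla_{Q\partial_Q}$ is cup product with $h$, by the divisor axiom. A block is *horizontal* if the $(\dim B)$-th power of this operator is nonzero on it. If $X$ does not dominate $B$, it has no horizontal block.

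The *type* of the block $(\varphi,\lambda)$ is the set of isomorphism classes of all
$$M(X;g\circ\varphi,s)_{g(\lambda)},\qquad g\in\operatorname{Aut}(\Omega/\mathbb C),\quad s\in H^{\rm ev}(X)\otimes\mathfrak m .$$
The list of types of $X$, with multiplicities, does not depend on $\varphi$. Being horizontal depends only on the type. Taking $g$ that fixes $\varphi(R_X)$, we get:
$$\text{eigenvalues conjugate over }\operatorname{Frac}\varphi(R_X)\text{ give blocks of the same type.}\tag{2.3}$$

For $X=B$, the product modulo $\mathfrak m$ is the cup product. So there is a single block, and it is horizontal. Its type $[B]$ consists of the copies of $M(B)$.

We now state the results of [9, 10], restricted to even parameters. Let $W\to X$ be one of the following:

- the blow-up along a smooth connected center $Z$ of codimension $c\ge2$, in which case $X_0=X$ and $X_1=\cdots=X_{c-1}=Z$;
- the projectivization of a rank-$r$ bundle, in which case $X_0=\cdots=X_{r-1}=X$.

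Let $\mathbf Q$ be the Novikov variable of $X$, and let $t$ be the general element of $H^{\rm ev}(W)$. Put $\mathfrak B=\mathbb C((q^{-1/\nu}))[[\mathbf Q,t]]$ for a suitable integer $\nu$. The Novikov monomial of a class $\beta$ on $W$ or $X_j$ is read as $\mathbf Q^{\bar\beta}q^{l(\beta)}$. Here $\bar\beta$ is the image of $\beta$ in $X$, and $l$ is a certain linear function on each variety. On $W$, it equals $1$ on the lines contracted to $X$.

**Theorem 2.4** (Iritani [9], Iritani–Koto [10]). *There are classes $\sigma_j\in H^{\rm ev}(X_j)\otimes\mathfrak B$ with the following properties.*

(i) *The $H^2$-component of $\sigma_j$ at $\mathbf Q=t=0$ has complex coefficients, and the Jacobian of $t\mapsto(\sigma_j)$ is invertible over $\mathfrak B$.*

(ii) *There is an isomorphism $\Psi$ over $\mathfrak B[[z]]$ from the quantum $D$-module of $W$ to the sum of the pull-backs by $\sigma_j$ of those of the $X_j$. It commutes with the connection in the directions $z$, $t$ and $L\mathbf Q\partial_{\mathbf Q}$, for $L\in H^2(X)$.*

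(iii) *There is an algebra isomorphism $J:(H^*(W),*_t)\to\prod_j(H^*(X_j),*_{\sigma_j})$ over $\mathfrak B$, compatible with $\Psi$ modulo $z$.*

Reducing (ii) modulo $z$ gives
$$J(L)=\big(L+L\mathbf Q\partial_{\mathbf Q}\,\sigma_j\big)_j,\qquad L\in H^2(X).\tag{2.5}$$

**Lemma 2.6.** *Let $X$ be a variety over $B$. Every embedding $\mathfrak B\subset\Omega$ determines generic points $\varphi$ of $W$ and $\varphi_j$ of $X_j$, and a bijection $s\mapsto(s_j)$, such that*
$$M(W;\varphi,s)\cong\bigoplus_jM(X_j;\varphi_j,s_j).$$
*Different summands have no eigenvalue in common. If $H$ is integral and nef on $X$, then $\varphi$ and $\varphi_j$ carry $\operatorname{ord}_H$ to the valuation $\operatorname{ord}_H$ of $\mathfrak B$.*

*Proof.* Put $\varphi(x^\beta)=\mathbf Q^{\bar\beta}q^{l(\beta)}e^{t\cdot\beta}$ and $\varphi(t')=t'$. In a homogeneous series, $\bar\beta$ and the monomial in $t'$ determine $\beta$. Hence $\varphi$ maps $R_W$ into $\mathfrak B$, and it is injective.

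Let $\sigma_j^0$ be the part of $\sigma_j$ of $h$-degree zero. Put $\varphi_j(x^\beta)=\mathbf Q^{\bar\beta}q^{l(\beta)}e^{\sigma_j^0\cdot\beta}$ and $\varphi_j(t')=(\sigma_j^0)'$. To see that $\varphi_j$ is injective, take the terms of a series of least degree for an ample class on $X$. For these we may put $\mathbf Q=0$ in $\sigma_j^0$. By (i), the components of $\sigma_j^0$ are then translates of independent formal coordinates. Distinct exponentials in these coordinates are linearly independent over the polynomials, so the image is nonzero. The same argument applies to the terms of least $H$-degree, and proves the last assertion.

Define $T_s:\mathfrak B\to\mathcal O$ by the Taylor formula (2.2), and put $s_j=T_s(\sigma_j)-\sigma_j^0$. The map $s\mapsto(s_j)$ is bijective by (i) and the formal inverse function theorem. By the chain rule, $T_s(\Psi)$ and $T_s(J)$ give the required isomorphism.

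Finally, fix $j$. By (i), some $\mathfrak B$-linear combination $\partial$ of the $\partial/\partial t^a$ satisfies $\partial\sigma_j^0=1$ and $\partial\sigma_k^0=0$ for $k\ne j$. It kills all structure constants modulo $\mathfrak m$, since these do not involve the unit coordinate. Extend $\partial$ to the algebraic closure of $\operatorname{Frac}\mathfrak B$. Then $\partial\lambda=1$ for the eigenvalues of the $j$-th summand, and $\partial\lambda=0$ for all others. $\square$

The lemma holds for every embedding $\mathfrak B\subset\Omega$, so we obtain:

**Corollary 2.7.** *The list of types of $W$ is the union, with multiplicities, of the lists of types of the $X_j$.*

## 3. Calculation of eigenvalues

Let $T$ be a variety over $B$, and let $P\to T$ be the projectivization of a bundle of rank $N+1$. Let
$$Y=Y_k\to\cdots\to Y_1\to Y_0=P$$
be a sequence of blow-ups along smooth connected centers of codimension at least two.

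Let $Z\subset P$ be an irreducible subvariety, possibly singular, that dominates $T$ and has codimension $c$ with $2\le c\le N$. We assume that, near the generic point of $Z$, the map $Y\to P$ is the blow-up of $Z$. Let $E\subset Y$ be the corresponding prime divisor.

Let $\Pi\cong\mathbb P^{c-1}$ be a general fiber of $E\to Z$, and let $\beta_0$ be the class of a line in $\Pi$. A general line in a general fiber of $P\to T$ avoids the image of the exceptional locus. Let $\ell$ be its class in $Y$.

**Proposition 3.1.** *Assume that $Y$ has an integral nef class $D$ with*
$$c\,(D\cdot\ell)<(N+1)(D\cdot\beta_0).\tag{3.2}$$
*Then every type of $P$ is a type of one of the centers.*

The idea is as follows. We compute the leading term of the eigenvalues of $E*$ on the blocks inherited from $P$. By (3.2), a product of such eigenvalues has a leading monomial on which $D$ is negative. So the product cannot be Galois invariant.

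Choose an integral ample class $H$ on $P$ that has degree $1$ on lines in the fibers, and degree at least $2(\dim T+1)$ on curves not contained in a fiber. Let $\circ$ be the product on $H^*(Y)\otimes R_Y$ defined by the terms of (2.1) with $H\cdot\beta=0$. These count curves contracted in $P$. Such curves avoid a general point, so
$$b\circ\mathrm{pt}=\varepsilon(b)\,\mathrm{pt},\tag{3.3}$$
where $\varepsilon(b)$ is the $H^0$-component of $b$.

For $1\le j\le c$, let $f_j$ be the class in $Y$ of a linear subspace of codimension $j-1$ in $\Pi$. Thus $f_c=\mathrm{pt}$. Put $y=x^{\beta_0}$, which has degree $c-1$.

**Lemma 3.4.** *The span of $f_1,\ldots,f_c$ over $R_Y[y^{-1}]$ is the direct sum of the span of $\mathrm{pt}$ and a submodule $U$ on which $E\circ$ acts invertibly. Moreover,*
$$f_1\equiv y^{-1}w\cdot\mathrm{pt}\pmod U,$$
*where $w\in R_Y$ is a power series in $y$ with constant term $1$.*

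*Proof.* A contracted stable map that meets $\Pi$ lies in $\Pi$. Hence $E\circ$ preserves the span of the $f_j$. Its matrix entries are homogeneous power series in $y$, whose coefficients are polynomials in the variables $t^a$ of negative degree.

At $t'=0$ we have
$$E\circ f_j=-f_{j+1}\quad(j\le c-2),\qquad E\circ f_{c-1}=-\mathrm{pt}+yf_1,\qquad E\circ\mathrm{pt}=0.$$
Indeed, degrees and (3.3) allow only the quantum term shown. To find its coefficient, note that $E\cdot\beta_0=-1$ and that $f_{c-1}$ restricts to minus a point on $E$. The lines through a point of $\Pi$ are unobstructed and sweep out $\Pi$ once. So the coefficient is $1$.

For general $t'$, the determinant of $E\circ$ modulo $\mathrm{pt}$ is homogeneous of degree $c-1$. It is therefore $\pm y+O(y^2)$, a unit in $R_Y[y^{-1}]$. Let $U$ be the image of $E\circ$ on the span. Since $E\circ\mathrm{pt}=0$, this gives the decomposition.

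By Cramer's rule, $f_1\equiv y^{-1}w\cdot\mathrm{pt}$ for a power series $w$ in $y$ of degree zero. Its constant term is a complex number, and the formulas at $t'=0$ show that it is $1$. $\square$

Next we compare $Y$ with $P$. Each blow-up $Y_{j+1}\to Y_j$ gives a field $\operatorname{Frac}\mathfrak B$ with the valuation $\operatorname{ord}_H$. By Lemma 2.6, it is a valued extension of both $\operatorname{Frac}R_{Y_j}$ and $\operatorname{Frac}R_{Y_{j+1}}$.

Two valued extensions of a valued field embed in a common one [13]. So we may embed all these fields compatibly in $\Omega$, and choose a valuation $v$ of $\Omega$ extending every $\operatorname{ord}_H$. We regard each $R_{Y_j}$ as a subring of $\Omega$. Let $\mathcal V$ be the valuation ring, and let $I$ be the ideal $\{v\ge1\}$.

From now on we work modulo $\mathfrak m$, so only curves with $h\cdot\beta=0$ contribute. Composing the first components of the maps $J$ gives an algebra homomorphism
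$$p:H^{\rm ev}(Y)\otimes\mathcal V\longrightarrow H^{\rm ev}(P)\otimes\mathcal V .$$
Over $\Omega$, it is the projection onto the blocks *inherited* from $P$. Every other block of $Y$ has the type of a block of a center.

Modulo $I$, the product on $Y$ is $\circ$ and the product on $P$ is the cup product. On both, a divisor class $L$ from $P$ acts by cup product modulo $I$. By (2.5), $p(L)\equiv L$ modulo $I$. Hence
$$p(\gamma)\equiv\gamma\pmod I\quad\text{if $\gamma$ is a cup product of divisor classes of $P$.}\tag{3.5}$$
In particular, this holds for $\gamma=\mathrm{pt}$.

For $a,b\in\Omega^*$, write $a\sim b$ if $v(a/b-1)>0$.

**Lemma 3.6.** *Let $d$ be the degree of $Z$ in a general fiber of $P\to T$. Every eigenvalue $\eta$ of $E*$ on the even part of an inherited block satisfies*
$$\eta^{N+1}\sim(d\,y^{-1}w)^{N+1}x^{c\ell}.$$

*Proof.* We have $\eta=\chi(p(E))$ for a character $\chi$ of the even quantum algebra of $P$. This character takes values in $\mathcal V$, by integrality. Classes of positive degree on $P$ are nilpotent modulo $I$, so $\chi$ has positive valuation on them. Applying $p$ to (3.3) gives $\varepsilon(p(b))\equiv\varepsilon(b)$ modulo $I$. Therefore
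$$v\big(\chi(p(b))-\varepsilon(b)\big)>0\qquad\text{for } b\in H^{\rm ev}(Y)\otimes\mathcal V.\tag{3.7}$$

Let $\alpha$ be an even class of positive degree on $T$. Curves of $H$-degree less than $2(\dim T+1)$ lie in fibers over $T$. So, on both $P$ and $Y$, the operator $\alpha*$ agrees with $\alpha\cup$ up to terms of valuation at least $2(\dim T+1)$. Since $\alpha^{\dim T+1}=0$,
$$\chi\text{ and }\chi\circ p\text{ have valuation at least }2\text{ on the classes }\alpha\cup H^j.\tag{3.8}$$

*The eigenvalue of $H$.* Put $\rho=\chi(p(H))$. On $Y$ we have $H^{*N}=H^N+b$, where $b$ has coefficients in $I$. By (3.7), $\chi(p(H*b))$ has valuation greater than $1$.

The classical term $H^{N+1}$ of $H*H^N$ is covered by (3.8). The terms of $H$-degree one have $H^0$-component equal to the corresponding part of $\langle\!\langle H,H^N,\mathrm{pt}\rangle\!\rangle$. This part is $x^\ell$, because the line through two general points of a general fiber avoids the exceptional locus. By (3.7),
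$$\rho^{N+1}\sim x^\ell,\qquad v(\rho)=1/(N+1).$$

*The class $p(E)$.* Write $p(E)=\sum_{j=0}^Na_jH^j$ plus a combination of the classes in (3.8). Let $\gamma_j$ be the class of a general $\mathbb P^j$ in a general fiber of $P\to T$. It is a rational multiple of a product of divisor classes. On $Y$,
$$E\cup\gamma_{c-1}=0,\qquad E\cup\gamma_c=d f_1 .$$

Apply $p$ and use (3.5). The first equation gives $\sum_{j<c}a_j\gamma_{c-1-j}\equiv0$ modulo $I$, so $a_0,\ldots,a_{c-1}\in I$. The second then gives $a_c\,\mathrm{pt}\equiv d\,p(f_1)$.

Since $a_0\in I$, the class $p(E)$ is nilpotent modulo $I$. But $E\circ$ is invertible on $U$, and $v(y)=0$. Hence $p(U)\equiv0$ modulo $I$, and Lemma 3.4 gives $a_c\equiv d\,y^{-1}w$ modulo $I$.

Finally, $\chi(H^j)\equiv\rho^j$ modulo $I$, and $v(\rho^c)<1$. Therefore $\eta\sim d\,y^{-1}w\,\rho^c$. $\square$

*Proof of Proposition 3.1.* Take a block of $P$, and let $\lambda$ be the Euler eigenvalue of the block of $Y$ inherited from it. By (2.3), it suffices to show that some conjugate of $\lambda$ over $\operatorname{Frac}R_Y$ belongs to a block that is not inherited.

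Suppose not. In $H^{\rm ev}(Y)\otimes\Omega$, take the sum of the generalized eigenspaces of all conjugates of $\lambda$. This subspace is defined over $\operatorname{Frac}R_Y$. Let $g\ge1$ be its dimension, and let $\Delta\in\operatorname{Frac}R_Y$ be the determinant of $E*$ on it. Then $\Delta$ is integral over $R_Y$, being a product of eigenvalues of a matrix over $R_Y$.

Choose finitely many integral ample classes spanning $N^1(Y)_{\mathbb R}$. Let $C\subset N_1(Y)_{\mathbb R}$ be the cone on which these classes, $H$ and $D$ are all nonnegative. It is a strictly convex rational polyhedral cone containing every effective class.

Consider the ring of all series $\sum P_\beta x^\beta$, with $\beta$ a lattice point of $C$ and $P_\beta\in\mathbb C(t')$. It is the completed local ring of a normal toric variety, so it is integrally closed. It contains $R_Y$, and hence $\Delta$. Thus $D\cdot\beta\ge0$ for every monomial $x^\beta$ of $\Delta^{N+1}$.

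By Lemma 3.6, however, the part of $\Delta^{N+1}$ of least $H$-degree is
$$\big((d\,y^{-1}w)^{N+1}x^{c\ell}\big)^g .$$
It contains the monomial of class $g(c\ell-(N+1)\beta_0)$, on which $D$ is negative by (3.2). This is a contradiction. $\square$

## 4. Proof of Theorem B

Let $\mathcal T$ be the free abelian group on the horizontal types. A *model* of a smooth connected projective $K$-variety $F$ is a variety over $B$ with generic fiber $F$. Models exist by resolution of singularities. The precise form of Theorem B is the following.

**Theorem 4.1.** *There is a homomorphism of groups*
$$\theta:K_0(\mathrm{Var}_K)/(\mathbb L-1)\longrightarrow\mathcal T$$
*such that, for every smooth connected projective $F$, the element $\theta(F)$ is the sum of the types of the horizontal blocks of any model of $F$. In particular, $\theta(\operatorname{Spec}K)=[B]$.*

*Proof.* Two models of $F$ are isomorphic over a dense open set $B^\circ\subset B$. By weak factorization [1, Theorem 0.1.1], they are joined by blow-ups and blow-downs of smooth projective varieties along smooth centers disjoint from the preimage of $B^\circ$. Each intermediate variety maps to one of the two models, and hence to $B$. The centers do not dominate $B$, so they have no horizontal block. By Corollary 2.7, $\theta(F)$ is independent of the model. We extend $\theta$ additively to disconnected varieties.

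Let $G\subset F$ be smooth, connected and of codimension $c\ge2$. Let $\widetilde F$ be the blow-up, with exceptional divisor $\widetilde G$. By embedded resolution, $F$ has a model in which the closure of $G$ is smooth. The two cases of Corollary 2.7 give
$$\theta(\widetilde F)=\theta(F)+(c-1)\theta(G),\qquad\theta(\widetilde G)=c\,\theta(G).$$
Thus $\theta(\widetilde F)-\theta(\widetilde G)=\theta(F)-\theta(G)$. By Bittner [2], the classes of smooth projective varieties and these relations give a presentation of $K_0(\mathrm{Var}_K)$. So $\theta$ is defined on this group.

Finally, $\theta(F\times\mathbb P^1)=2\theta(F)$ by Corollary 2.7. Hence $\theta$ vanishes on the ideal $(\mathbb L-1)$. $\square$

Let $\mathbb G_m$ act on a smooth projective $K$-variety $F$. Then $F$ is stratified by affine space bundles over the components of the fixed locus; see [3] for arbitrary fields. Therefore
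$$\theta(F)=\theta(F^{\mathbb G_m}).\tag{4.2}$$
We say that a type *occurs in* $F$ if its coefficient in $\theta(F)$ is positive.

## 5. Severi–Brauer fibrations

For an Azumaya algebra $\mathcal A$ on a scheme $S$, write $\mathrm{SB}(\mathcal A)\to S$ for its Severi–Brauer scheme. The induction below requires us to work over an arbitrary smooth projective $K$-variety.

We first recall complete collineations [14]. Start from the projective space of $n\times2n$ matrices, with $n\ge2$. Blow up the locus of rank $1$, then the strict transform of the locus of rank at most $2$, and so on up to rank $n-1$. The following facts hold.

(a) The centers $Z_1^0,\ldots,Z_{n-1}^0$ are smooth and connected. The column space defines a morphism $Z_k^0\to\mathrm{Gr}(k,n)$.

(b) The maximal minors define a morphism on the last blow-up.

(c) The locus of rank at most $n-1$ has codimension $n+1$, and the maximal minors generate its ideal.

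(d) The construction is $GL_n\times GL_{2n}$-equivariant, and each $Z_k^0$ has finitely many orbits.

By (d), a maximal torus has finitely many fixed points on $Z_k^0$. So the class of $Z_k^0$ in the Grothendieck ring is a polynomial in $\mathbb L$.

**Proposition 5.1.** *Let $S$ be a smooth connected projective $K$-variety, and let $\mathcal A$ be an Azumaya algebra on $S$. Every type that occurs in $S$ occurs in $\mathrm{SB}(\mathcal A)$.*

*Proof.* We use induction on the degree $n$ of $\mathcal A$, for all $S$ at once. The case $n=1$ is trivial. Let $n\ge2$, and let $\tau$ occur in $S$.

Consider the projective bundle of lines in $\mathcal A\oplus\mathcal A$. Étale locally on $S$, its points are $n\times2n$ matrices. The transition functions are conjugations, which act through $GL_n\times GL_{2n}$. So the blow-ups above descend to $S$, and so does the span of the maximal minors. Let $Z_1,\ldots,Z_{n-1}$ be the centers.

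*Step 1: $\tau$ occurs in some $Z_k$.* Choose a model $T$ of $S$ on which the vector bundle $\mathcal A\oplus\mathcal A$ extends to a vector bundle. The algebra structure need not extend. Let $P\to T$ be its projectivization. By Corollary 2.7, $\tau$ is a type of $P$.

Blow up the closures of $Z_1,\ldots,Z_{n-1}$ in turn. Before each step, make the closure smooth by blow-ups with smooth centers that do not dominate $B$.

After twisting by a sufficiently ample line bundle on $T$, the maximal minors define a rational map to a projective space. By (b), this map is regular along the generic fiber over $B$. Resolve it by further blow-ups with smooth centers that do not dominate $B$. Call the result $Y$, and let $D$ be the pull-back of the hyperplane class. It is nef.

Let $Z\subset P$ be the closure of the locus of rank at most $n-1$. We are in the situation of section 3. By (c),
$$N+1=2n^2,\qquad c=n+1,\qquad D\cdot\ell=n,\qquad D\cdot\beta_0=1 .$$
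Since $n(n+1)<2n^2$, condition (3.2) holds. By Proposition 3.1, $\tau$ is a type of one of the centers. As $\tau$ is horizontal, this center dominates $B$. So it is a model of some $Z_k$.

*Step 2: descent to $\mathrm{SB}(\mathcal A)$.* By (a), the pull-back $\mathcal A_{Z_k}$ has a locally split right ideal $\mathcal I$ of rank $kn$. The algebra $\mathcal A'=\mathcal End_{\mathcal A}(\mathcal I)$ is Azumaya of degree $k<n$, and is Brauer equivalent to $\mathcal A_{Z_k}$. By induction, $\tau$ occurs in $\mathrm{SB}(\mathcal A')$.

The common Brauer class vanishes on both $\mathrm{SB}(\mathcal A')$ and $\mathrm{SB}(\mathcal A_{Z_k})$. So their fiber product over $Z_k$ is the projectivization of a vector bundle over each factor. By Theorem 4.1, the same types occur in the two factors. Hence $\tau$ occurs in
$$\mathrm{SB}(\mathcal A_{Z_k})=Z_k\times_S\mathrm{SB}(\mathcal A).$$

On $\mathrm{SB}(\mathcal A)$, the algebra $\mathcal A$ is the endomorphism algebra of a vector bundle. Therefore $Z_k\times_S\mathrm{SB}(\mathcal A)\to\mathrm{SB}(\mathcal A)$ is a Zariski locally trivial bundle with fiber $Z_k^0$. By Theorem 4.1, $\theta(Z_k\times_S\mathrm{SB}(\mathcal A))$ is a multiple of $\theta(\mathrm{SB}(\mathcal A))$. Thus $\tau$ occurs in $\mathrm{SB}(\mathcal A)$. $\square$

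We can now prove Theorem A in its precise form.

**Theorem 5.2.** *Let $\pi:X\to B$ have general fiber $\mathbb P^{r-1}$, and let $i$ be the index of the generic fiber. For every $(\varphi,s)$ there are pairs $(\varphi_j,s_j)$ such that*
$$M(X;\varphi,s)\cong\bigoplus_{j=1}^{r/i}M(B;\varphi_j,s_j)\ \oplus\ M'.$$
*If $i=1$, then $M'$ has no horizontal block.*

*Proof.* The generic fiber $F$ is geometrically a projective space. So $F=\mathrm{SB}(\mathrm{Mat}_{r/i}(A))$ for a central division algebra $A$ of degree $i$ over $K$.

Let $\mathbb G_m$ act through diagonal matrices with distinct weights. The fixed locus consists of $r/i$ copies of $\mathrm{SB}(A)$. By (4.2),
$$\theta(F)=(r/i)\,\theta(\mathrm{SB}(A)).$$
By Proposition 5.1 with $S=\operatorname{Spec}K$, the type $[B]$ occurs in $\mathrm{SB}(A)$. So at least $r/i$ blocks of $M(X;\varphi,s)$ have type $[B]$, and each is isomorphic to some $M(B;\varphi_j,s_j)$. If $i=1$, then $\theta(F)=r[B]$, and there are no other horizontal blocks. $\square$

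**Corollary 5.3.** *In the situation of Theorem 5.2, if the even big quantum cohomology of $X$ is generically semisimple, then so is that of $B$.*

*Proof.* For $s=0$, the homomorphism (2.2) is injective. So the even algebra of $M(X;\varphi,0)$ has nonzero discriminant, and the same holds for each direct factor. The discriminant of the factor coming from $M(B;\varphi_1,s_1)$ is the image of the discriminant of $B$, which is therefore nonzero. $\square$

## 6. Examples

**Proposition 6.1.** *Let $F$ be the generic fiber of a surjective morphism $X\to B$.*

(i) *If $\mathbb G_m$ acts on $F$ with $k$ isolated $K$-rational fixed points, then $[B]$ has coefficient at least $k$ in $\theta(F)$. One can take $k\geq 1$ if $F$ is geometrically a rational homogeneous space and $F(K)\ne\emptyset$.*

(ii) *If $F=F_0\times_{\mathbb C}K$, then $\theta(F)$ is the sum of the types of all blocks of $B\times F_0$.*

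*Proof.* (i) The first statement follows from (4.2), since the other fixed components contribute nonnegative coefficients. For the second, the stabilizer of a $K$-point in $\operatorname{Aut}^0(F)$ is a parabolic subgroup defined over $K$. It is therefore the parabolic subgroup of a cocharacter defined over $K$. This cocharacter has only nonzero weights on the tangent space at the point, so the point is an isolated fixed point.

(ii) The product $B\times F_0$ is a model of $F$. Modulo $\mathfrak m$, its quantum product is $H^*(B)$-linear. So each block is a direct summand of the free $H^*(B)$-module $H^*(B\times F_0)$, with coefficients in $\Omega$. Since $H^*(B)$ is local, each block is free, and hence horizontal. $\square$

This proves Proposition C.

**Example 6.2.** Let $X$ be the blow-up of a smooth cubic threefold along a line. It is a conic bundle over $\mathbb P^2$ with $r=i=2$. By Theorem 5.2, $M(X)$ contains one copy of $M(\mathbb P^2)$.

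It cannot contain two. The space $H^{\rm ev}(X)$ has dimension $6$, so the complementary algebra would have no even part, and would vanish. This contradicts $H^3(X)\neq0$. Thus the formula of Iritani and Koto fails for such fibrations, and the number $r/i$ is exact here.

**Example 6.3.** Let $B=\mathbb P^n$, the base considered in [12], and let $X\to\mathbb P^n$ be any morphism with general fiber $\mathbb P^{r-1}$. In a copy of $M(\mathbb P^n)$, the eigenvalues of $h*$ have as leading terms the $n+1$ distinct roots of $\rho^{n+1}=aQ$, for some $a\in\Omega^*$. So each copy is semisimple over the algebraic closure of $\operatorname{Frac}\mathcal O$. It follows that the big quantum cohomology of $X$ has at least $(n+1)r/i$ one-dimensional factors at a generic point, whatever the singular fibers are.

## References

1. D. Abramovich, K. Karu, K. Matsuki, J. Włodarczyk, *Torification and factorization of birational maps*, J. Amer. Math. Soc. **15** (2002), 531–572.
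2. F. Bittner, *The universal Euler characteristic for varieties of characteristic zero*, Compos. Math. **140** (2004), 1011–1032.
3. P. Brosnan, *On motivic decompositions arising from the method of Białynicki-Birula*, Invent. Math. **161** (2005), 91–111.
4. J. Brown, *Gromov–Witten invariants of toric fibrations*, Int. Math. Res. Not. (2014), 5437–5482.
5. L. F. Cavenaghi, L. Katzarkov, M. Kontsevich, *9½ lectures in atom theory*, arXiv:2612.15096.
6. L. F. Cavenaghi, L. Katzarkov, D. Pomerleano, Z. Zhang, *An atomic approach to Shokurov's conic-bundle conjecture*, arXiv:2610.41174.
7. H. Hironaka, *Resolution of singularities of an algebraic variety over a field of characteristic zero*, Ann. of Math. **79** (1964), 109–326.
8. T. Hinault, T. Y. Yu, C. Zhang, S. Zhang, *Decomposition and framing of F-bundles and applications to quantum cohomology*, arXiv:2411.02266.
9. H. Iritani, *Quantum cohomology of blowups*, arXiv:2307.13555.
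10. H. Iritani, Y. Koto, *Quantum cohomology of projective bundles*, arXiv:2307.03696.
11. L. Katzarkov, M. Kontsevich, T. Pantev, T. Y. Yu, *Birational invariants from Hodge structures and quantum multiplication*, arXiv:2508.05105.
12. Z. Qin, Y. Ruan, *Quantum cohomology of projective bundles over $\mathbb P^n$*, Trans. Amer. Math. Soc. **350** (1998), 3615–3638.
13. A. Robinson, *Complete theories*, North-Holland, 1956.
14. I. Vainsencher, *Complete collineations and blowing up determinantal ideals*, Math. Ann. **267** (1984), 417–432.
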